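\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{\mathbf{L}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\gdy}{\mathrm{GDY}}
\newcommand{\pat}{\mathrm{PAT}}
\newcommand{\fifo}{\mathrm{FIFO}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cross}{\operatorname{cr}}
\newcommand{\capa}{\operatorname{cap}}

\title{Exact and Optimal Loss in Thin Dynamic Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a market in which agents arrive by a Poisson process, meet compatible agents at rate $d$, and perish if they are still unmatched after a random sojourn time. B\"aumler, Bullinger, Kober, and Zhu proved that greedy matching loses at most a fraction $e^{-\eps d/(2\ln 2)}$ of the agents if every sojourn time is at least $\eps$. We determine the large-market loss of greedy and of patient matching exactly, for every sojourn distribution and every $d$. Patient matching is never worse, and the two losses are equal if and only if the sojourn time is constant. This proves an equivalence that those authors observed in simulations. We then find the best guarantees that are possible when sojourn times are at least $\eps$. For instantaneous algorithms, the best guarantee is the root of $\ell=e^{-\eps d(1+\ell)}$, attained by serving the agent who has waited longest. For online algorithms it is $(e^{\pi^2/24}+o(1))e^{-2\eps d}$ as $d\to\infty$, and for omniscient algorithms it is $(1+o(1))e^{-2\eps d}$.\\
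{\bf Keywords:} \texttt{Dynamic matching}, \texttt{market design}, \texttt{random assignment problem}
\end{abstract}

\section{Introduction}

In kidney exchange, ride-sharing, and many other matching markets, participants appear over time and do not stay forever. The operator of such a market has to decide whether to match agents as soon as possible or to let them accumulate. We quantify the consequences of this decision in a standard stochastic model.

In the model of \citet{ALG20}, agents arrive at Poisson rate $m$, and each pair is compatible with probability $d/m$. An agent who is not matched within her sojourn time $X$ perishes. The \emph{loss} of an algorithm is the fraction of agents who perish in a large market that runs for a long time. The \emph{greedy algorithm} $\gdy$ matches an agent to a random compatible partner when she arrives. The \emph{patient algorithm} $\pat$ does so when she is about to perish.

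For exponential $X$, the loss of $\gdy$ is of order $1/d$ and that of $\pat$ is exponentially small \citep{ALG20}. \citet{BBKZ} discovered that this separation depends on the distribution of $X$. Their main theorem states that $\gdy$ has loss at most $e^{-\eps d/(2\ln 2)}$ if $X\ge\eps$ and $d\ge2$. For $X=1$, they also proved the upper bound $e^{-d/5}$ for $\pat$, and the lower bounds $\frac12e^{-d}$ for $\gdy$ and $e^{-2d}$ for arbitrary algorithms. No two of these exponents agree. Our first result replaces their main theorem by an exact formula that needs no assumption on $X$.

\begin{theorem}[Informal version of Theorem~\ref{thm:gdy}]
For every sojourn distribution and every $d>0$, the loss of $\gdy$ is the unique $\ell\in[0,1]$ with
\[
\frac{2\ell}{1+\ell}=\E\exp\left(-\frac{d\,(1-\ell)}{2\ln(2/(1+\ell))}\,X\right).
\]
\end{theorem}

If $\p(X=0)=0$, the loss is therefore asymptotic to $\frac12\E e^{-dX/(2\ln2)}$ as $d\to\infty$. In particular, a guaranteed sojourn time is necessary as well as sufficient for an exponentially small loss of $\gdy$.

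In the simulations of \citet{BBKZ} with $X=1$, the algorithms $\gdy$ and $\pat$ appear to have the same loss. Their Section~7.1 gives a heuristic explanation and poses the equality as an open problem. We prove it, and we show that it characterizes constant sojourn times.

\begin{theorem}[Informal version of Theorems~\ref{thm:pat} and~\ref{thm:compare}]
The loss of $\pat$ solves a similar equation. It is at most the loss of $\gdy$, with equality if and only if $X$ is constant.
\end{theorem}

Next, we ask how small the loss can be made. A change of the tie-breaking rule already improves the exponent $1/(2\ln2)\approx0.72$ to~$1$. Let $\fifo$ be the variant of $\gdy$ that selects the compatible agent who has waited longest.

\begin{theorem}[Informal version of Theorem~\ref{thm:fifo}]
The loss of $\fifo$ is at most $\E e^{-dX}$ in markets of every size. For $X=\eps$, it is the root of $\ell=e^{-\eps d(1+\ell)}$, and no instantaneous algorithm does better.
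\end{theorem}

An algorithm that may wait can double the exponent. We determine the optimal loss up to a factor $1+o(1)$.

\begin{theorem}[Informal version of Theorem~\ref{thm:opt}]
For $X=\eps$ and $d\to\infty$, the optimal loss is $(e^{\pi^2/24}+o(1))e^{-2\eps d}$ for online algorithms and $(1+o(1))e^{-2\eps d}$ for algorithms that know the future. The upper bounds hold whenever $X\ge\eps$.
\end{theorem}

The obstacle to exact results has been that the pool size is not a Markov process. We do not analyze its long-run behavior. Instead, we use that one additional agent changes the number of agents who ever perish by at most one. Thus it suffices to show that a suitable Poisson distribution of the pool is nearly preserved over one short time step. The constant $\pi^2/24$ has a different source. Keeping the pool as full as possible turns out to be a random assignment problem, whose value is known from the $\zeta(2)$ theorem of \citet{Ald01}.

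\section{Related Literature}

\subsection{Dynamic Matching Markets}

The model goes back to \citet{AAGK17}, whose agents never perish, and to \citet{ALG20}, whose agents have exponential sojourn times. For exponential sojourn times, \citet{KZ21} treat a bipartite variant, and \citet{DH23} study heterogeneous agents through differential equations. Markets with a fixed finite set of types are considered by \citet{ADSW25}, who allow general patience distributions, and recently by \citet{HWX26}. Our direct predecessor is \citet{BBKZ}, and we know of no later improvement of their bounds. Their heuristic predicts the value $\frac12e^{-d/(2\ln2)}$ for $X=1$, and our equations refine its balance conditions. They also simulated the rule $\fifo$ for $X=1$.

\subsection{Origins of the Techniques}

The fact that deleting a vertex changes a greedy matching along a single alternating path is classical in online matching \citep{KVV90}. A related subadditivity property of matching queues is due to \citet{MBM21}. Our comparison with a Poisson pool is a form of the generator approach to Stein's method \citep{Bar88}, and critical agents under $\pat$ act like the negative customers of \citet{Gel91}. Exchange arguments in favor of the earliest deadline are familiar from queueing \citep{PTW88}.

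Section~\ref{sec:opt} relies on two known limits. One is the size of a maximum matching in a sparse random graph \citep{KS81}. The other is the cost of a minimum matching in a complete graph with random edge lengths \citep{Ald01}, in the version with penalties of \citet{Was12} and \citet{PW18}. We transfer them to our market by local improvements in the style of \citet{NO08}. Completing a near-perfect matching by means of expansion is a standard step in random assignment problems, and tentative matches that are executed at a deadline appear in \citet{ABD19}.

\section{Model}

\subsection{Matching Markets}

Fix a \emph{degree parameter} $d>0$ and an \emph{arrival rate} $m>d$, and let $p=d/m$. The market is empty at time~$0$, and agents arrive by a Poisson process of rate $m$. Each pair of agents is compatible with probability $p$, and each agent has a sojourn time distributed like a random variable $X\in[0,\infty]$. All of these are independent. An agent $v$ who arrives at time $t_v$ with sojourn time $X_v$ has the \emph{deadline} $t_v+X_v$, at which she is \emph{critical}. An algorithm may match two compatible agents who are both present, and they then leave. An agent who is not matched by her deadline \emph{perishes}. The \emph{pool} $Z_t$ is the set of agents present after the events at time $t$, and $z_t=|Z_t|$. We write $P_t$ for the number of agents who perish by time $t$.

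Under $\gdy$, every arriving agent chooses a partner among the compatible agents in the pool, if there is one. Under $\pat$, every critical agent does so. In both cases the choice is uniform. Equivalently, each agent has an independent uniformly random preference order, and she chooses the first available compatible agent. The algorithm $\fifo$ is $\gdy$ with all preferences given by the order of arrival.

An algorithm is \emph{online} if its decisions at time $t$ depend only on independent randomness and on the arrival times, sojourn times, and compatibilities of the agents who have arrived by time $t$. It may depend on $m$ and $d$. An online algorithm is \emph{instantaneous} if it matches every arriving agent at once whenever the pool contains a compatible agent. An \emph{omniscient} algorithm knows the whole input in advance.

\subsection{Objectives}

The \emph{loss} of an algorithm $\alg$ is
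\[
\fl_\alg(m,T)=\frac{\E P_T}{mT},\qquad \fl_\alg=\limsup_{m,T\to\infty}\fl_\alg(m,T).
\]
By Mecke's equation,
\begin{equation}\label{eq:mecke}
\fl_\alg(m,T)=\frac1T\int_0^T\p(\text{an agent added at time $t$ perishes by time $T$})\,dt .
\end{equation}
A change of the time unit shows that the sojourn time $\eps X$ with degree parameter $d$ is equivalent to the sojourn time $X$ with degree parameter $\eps d$. Hence results for $X=1$ or $X\ge1$ carry over to $X=\eps$ or $X\ge\eps$, with $\eps d$ in place of $d$.

Let $\varphi(\lambda)=\E e^{-\lambda X}$ for $\lambda>0$, where $e^{-\infty}=0$, and let $\varphi(0)=\p(X<\infty)$. This function is continuous and nonincreasing on $[0,\infty)$. We also use the logarithmic mean
\[
\Lambda(a,b)=\int_0^1a^sb^{1-s}\,ds ,
\]
which is nondecreasing in both arguments and equals $(b-a)/\ln(b/a)$ for $0<a<b$.

\section{Analysis of the Greedy Algorithm}

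\subsection{Exact Loss of the Greedy Algorithm}

For $\ell\in[0,1]$, consider the equation
\begin{equation}\label{eq:G}
\frac{\ell}{q}=\varphi\bigl(d\,\Lambda(q,1)\bigr),\qquad\text{where } q=\frac{1+\ell}2 .
\end{equation}
Its left side increases strictly from $0$ to $1$, and its right side is continuous and nonincreasing. So it has a unique solution $\ell_G$.

\begin{theorem}\label{thm:gdy}
For every sojourn distribution, all $m>d>0$, and all $T>0$,
\[
|\fl_\gdy(m,T)-\ell_G|\le2\sqrt{\frac dm}+\frac{\ln2}{dT}.
\]
In particular, $\fl_\gdy=\ell_G$.
\end{theorem}

Before the proof, we record what the formula implies.

\begin{corollary}\label{cor:gdy}
Let $\varphi_0=\E e^{-dX/(2\ln2)}$. Then
\[
\tfrac12\varphi_0^{\,1+\varphi_0}\le\fl_\gdy\le\frac{\varphi_0}{2-\varphi_0},
\qquad\text{and hence}\qquad
\lim_{d\to\infty}\frac{-\ln\fl_\gdy}{d}=\frac{\operatorname{ess\,inf}X}{2\ln2}.
\]
Among all $X\ge\eps$, the loss is largest for $X=\eps$, where it is $(\frac12+o(1))e^{-\eps d/(2\ln2)}$ as $d\to\infty$.
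\end{corollary}

\begin{proof}
Let $\ell=\ell_G$, $\lambda=d\Lambda(q,1)$, and $\lambda_0=d/(2\ln2)$. By \eqref{eq:G}, we have $\ell=\varphi(\lambda)/(2-\varphi(\lambda))$. Since $\Lambda(q,1)=\int_0^1(1+\ell)^s2^{-s}ds$, we have $\lambda_0\le\lambda\le(1+\ell)\lambda_0$. This gives the upper bound, and so $\ell\le\varphi_0$. Jensen's inequality gives $\varphi(\lambda)\ge\varphi_0^{1+\ell}$ and thus the lower bound. The limit follows from $-\ln\varphi(s)/s\to\operatorname{ess\,inf}X$ as $s\to\infty$. Finally, the solution of \eqref{eq:G} is monotone in $\varphi$, and $\varphi(s)\le e^{-\eps s}$ if $X\ge\eps$.
\end{proof}

\subsubsection{Outline of the Proof of Theorem~\ref{thm:gdy}}

Suppose that the pool size stays close to $xm$. Then an arriving agent joins the pool with probability about $q=e^{-dx}$, and each member of the pool is chosen at rate about $\lambda=(1-q)/x$. We introduce a reference market in which these rates are exact, so that agents do not interact. Equation \eqref{eq:G} says that its pool has mean size $xm$. Started from this pool, $\gdy$ deviates from the reference market at rate $O(\sqrt m)$. Each deviation changes the total number of perishing agents by at most one, however long the market runs.

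\subsubsection{Effect of a Single Agent}

\begin{lemma}\label{lem:one}
Fix all arrival times, deadlines, compatibilities, and preferences. Suppose that two runs of $\gdy$, of $\pat$, or of $\fifo$ have pools that differ in one agent at some time. Then the sets of agents who perish between this time and any later time differ in at most one agent. The same holds if one agent is deleted from the input.
\end{lemma}

\begin{proof}
Let the pools be $Z$ and $Z\cup\{w\}$. We show that after the next event there are two possibilities. Either the pools again differ in one agent and the same agents have perished, or the pools coincide and one agent has perished in only one run.

An event in which $w$ is neither chosen nor critical has the same effect in both runs. Suppose that an agent $v$ chooses $w$. If she chooses $w'$ in the other run, the pools then differ in $w'$. If she finds nobody in the other run, she either joins the pool, and the pools differ in $v$, or she perishes, and the pools coincide. Finally, suppose that $w$ is critical. She either perishes, and the pools coincide, or she leaves with some $w'$, and the pools differ in $w'$.

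If an agent is deleted from the input, the two pools differ in one agent right after her arrival.
\end{proof}

Under $\gdy$ and $\pat$, every decision uses only compatibilities that have not been examined before. So the pool, described by the remaining sojourn times of its members, is a Markov process. Let $V_t(Z)$ be the expected number of agents who perish within $t$ time units when the initial pool is $Z$. By Lemma~\ref{lem:one}, $V_t$ is \emph{Lipschitz}, by which we mean that adding or removing an agent changes its value by at most~$1$.

\subsubsection{Comparison with a Reference Market}

The \emph{reference market} with parameters $b,\lambda>0$ has been running since time $-\infty$. Agents enter it at Poisson rate $b$, with sojourn times distributed like $X$. Each agent is removed at rate $\lambda$, independently of the others, and she \emph{expires} if she reaches her deadline first. The pool $Y_t$ is stationary, and agents expire at rate $b\varphi(\lambda)$. The remaining sojourn times in $Y=Y_0$ form a Poisson process on $(0,\infty]$. Its size is Poisson with mean
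\begin{equation}\label{eq:mean}
b\int_0^\infty e^{-\lambda a}\,\p(X>a)\,da=b\,\frac{1-\varphi(\lambda)}\lambda .
\end{equation}
The expected number of members of $Y$ with deadline in $(0,h]$ is at most $bh$.

\begin{lemma}\label{lem:compare}
Let $\alg$ be $\gdy$ or $\pat$, and let $\ell,\rho\ge0$. Suppose that the run with initial pool $Z_0=Y$ satisfies
\begin{equation}\label{eq:step}
\bigl|\E[P_h+f(Z_h)]-\E f(Y)-m\ell h\bigr|\le m\rho h+O(h^2)\qquad\text{as }h\to0,
\end{equation}
uniformly over Lipschitz functions $f$. Then $|\fl_\alg(m,T)-\ell|\le\rho+\E|Y|/(mT)$.
\end{lemma}

\begin{proof}
Let $g(t)=\E V_t(Y)$. By the Markov property, $g(t+h)=\E[P_h+V_t(Z_h)]$. Apply \eqref{eq:step} with $f=V_t$ and $h=T/n$, sum over $t=0,h,\dots,T-h$, and let $n\to\infty$. This gives $|g(T)-m\ell T|\le m\rho T$. Since $V_T$ is Lipschitz, we also have $|V_T(\emptyset)-g(T)|\le\E|Y|$.
\end{proof}

To bound $\rho$, we use the following moments. If $|Y|$ is Poisson with mean $xm$ and $R=(1-p)^{|Y|}$, then
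\begin{equation}\label{eq:R}
\E R=e^{-dx},\qquad \Var R=e^{-2dx}(e^{pdx}-1)\le p\,dx\,e^{-dx}\le p/e .
\end{equation}
If, in addition, $\lambda\le d$ and $\lambda x\le\frac12$, then
\begin{equation}\label{eq:Y}
\Var(\lambda|Y|/m)=\lambda^2x/m\le p/2 .
\end{equation}

\subsubsection{Proof of the Loss Formula}

\begin{proof}[Proof of Theorem~\ref{thm:gdy}]
Let $\ell=\ell_G$, $q=(1+\ell)/2$, $\lambda=d\Lambda(q,1)\le d$, and $x=\ln(1/q)/d$. Then $\lambda x=1-q\le\frac12$. Take the reference market with parameters $b=mq$ and $\lambda$. By \eqref{eq:G}, we have $q\varphi(\lambda)=\ell=2q-1$. So agents expire at rate $m\ell$, and \eqref{eq:mean} gives $\E|Y|=m(1-q)/\lambda=xm$.

We verify \eqref{eq:step}. Let $Y'$ consist of the members of $Y$ with deadline after $h$, with their remaining times at time $h$. Put $y=|Y'|$ and $r=(1-p)^y$. The number of other members of $Y$ is independent of $Y'$ and is Poisson with some mean $n_h=O(h)$.

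An \emph{event} is an arrival, the deadline of a member of $Y$, or a removal in the reference market. In both markets, consider the \emph{score}, defined as the number of agents who perish or expire in $(0,h]$ plus the value of $f$ at time $h$. It differs from $f(Y')$ by at most a constant times the number of events in $(0,h]$. Since $|Y|$ has finite moments, outcomes with two or more events contribute $O(h^2)$ to the mean of this difference, uniformly in $f$.

Given $Y'$, let $\Delta^+$ be the expected change of the score when one new agent joins the pool at a uniform time in $(0,h]$. The change is $1$ if her deadline is at most $h$. Let $\Delta^-$ be the expected change when a uniform member of $Y'$ is deleted, with $\Delta^-=0$ if $y=0$. Then $|\Delta^\pm|\le1$. Under $\gdy$, an arriving agent joins with probability $r$ and otherwise deletes a uniform member. Hence
\[
\E[P_h+f(Z_h)]=\E f(Y')+n_h+h\,\E\bigl[mr\Delta^++m(1-r)\Delta^-\bigr]+O(h^2).
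\]
In the reference market, stationarity gives
\[
m\ell h+\E f(Y)=\E f(Y')+n_h+h\,\E\bigl[mq\Delta^++\lambda y\Delta^-\bigr]+O(h^2).
\]
We subtract these identities, bound $|\Delta^\pm|$ by $1$, and replace $y$ by $|Y|$, which adds another $O(h^2)$. This proves \eqref{eq:step} with
\[
\rho=\E|R-q|+\E\bigl|1-R-\lambda|Y|/m\bigr| .
\]
Both expressions inside the absolute values have mean zero. By \eqref{eq:R} and \eqref{eq:Y}, we get $\rho\le2\sqrt{p/e}+\sqrt{p/2}\le2\sqrt p$. As $x\le\ln2/d$, Lemma~\ref{lem:compare} completes the proof.
\end{proof}

\subsection{Optimal Tie-Breaking}

We now optimize over the choice of the partner. Let $\ell_F$ be the unique solution of $\ell=e^{-d(1+\ell)}$. Then $\ell_F<e^{-d}$, and $\ell_F=(1+o(1))e^{-d}$ as $d\to\infty$.

\begin{theorem}\label{thm:fifo}
\leavevmode
\begin{enumerate}
\item[(a)] For every $X$ and all $m,T$, we have $\fl_\fifo(m,T)\le\E e^{-dX}$. Every instantaneous algorithm has loss at least $\frac12\E e^{-dX}$.
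\item[(b)] If $X=1$, then $\fl_\fifo(m,T)\to\ell_F$ as $m,T\to\infty$. If $X\ge1$, then $\fl_\fifo\le\ell_F$.
\item[(c)] If $X=1$, then $\fl_\fifo(m,T)\le\fl_\alg(m,T)$ for every instantaneous algorithm $\alg$ and all $m,T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Add an agent $v$ at time $t$ with sojourn time $s<\infty$. In the run without $v$, call an agent an \emph{opportunity} if she belongs to $Z_t$, or if she arrives in $(t,t+s]$ and does not choose a member of $Z_t$. The runs with and without $v$ agree as long as $v$ is unmatched. Later arrivals prefer $v$ to everybody except the members of $Z_t$. So $v$ perishes if and only if she is compatible with no opportunity.

Let $a$ be the number of arrivals in $(t,t+s]$. Each of them who is not an opportunity takes away a different member of $Z_t$. The number of opportunities is therefore
\begin{equation}\label{eq:opp}
a+|\{w\in Z_t: w\text{ is not matched in }(t,t+s]\}|\ge a .
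\end{equation}
The compatibilities of $v$ are independent of the run without her. So she perishes with probability at most $\E(1-p)^a=e^{-ds}$, and \eqref{eq:mecke} gives the upper bound.

The lower bound follows the argument of \citet{BBKZ}. At least half of the agents who arrive before time $T-s$ are not matched on arrival. Given that this happens to an agent, the probability that her sojourn time is at most $s$ and no compatible agent arrives during it is $\E[e^{-dX};X\le s]$. Let $T\to\infty$ and then $s\to\infty$.

(b) Let $X=1$, and let $F(t)$ be the probability that an agent added at time $t$ perishes. The members of $Z_t$ who are not matched in $(t,t+1]$ are exactly the agents who perish in this interval. Put $Q_t=P_{t+1}-P_t$. By \eqref{eq:opp} and Mecke's equation,
\[
F(t)=\E(1-p)^{a+Q_t},\qquad \E Q_t=m\int_{\max(t-1,0)}^tF(s)\,ds .
\]
Given the number $n$ of arrivals in $[0,t+1]$, label them at random. By Lemma~\ref{lem:one}, resampling the arrival time of one agent and her compatibilities with agents of smaller label changes $Q_t$ by at most $2$. Increasing $n$ by one changes the conditional mean by at most $1$. The Efron--Stein inequality thus gives $\Var Q_t\le3m(t+1)$. For fixed $\tau$ and $m\to\infty$, it follows that
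\[
F(t)=\exp\Bigl(-d-d\int_{\max(t-1,0)}^tF(s)\,ds\Bigr)+o(1)\qquad\text{uniformly in }t\le\tau .
\]
The map $u\mapsto e^{-d-du}$ on $[0,\infty)$ has the fixed point $\ell_F$ and the Lipschitz constant $de^{-d}\le1/e$. By induction on $k$, we get $|F(t)-\ell_F|\le e^{-k}+o(1)$ for $k\le t\le\tau$. Hence $|\fl_\fifo(m,\tau)-\ell_F|\le3/\tau+o(1)$.

Now cut $[0,T]$ into blocks of duration $\tau$. At the start of a block, the expected pool size is at most $m$. By Lemma~\ref{lem:one}, the expected number of agents perishing in the block is within $m$ of $m\tau\fl_\fifo(m,\tau)$. So every limit point of $\fl_\fifo(m,T)$ is within $4/\tau$ of $\ell_F$, and $\tau$ is arbitrary.

Next, observe that \emph{postponing one deadline, with all preferences fixed, never increases $P_T$.} Indeed, the two runs agree until the original deadline. If the agent is still present then, she perishes in the original run. Afterwards, the modified run loses at most one agent more than the original one, by Lemma~\ref{lem:one}. This proves the claim for $X\ge1$.

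(c) Suppose that $\alg$ deviates from $\fifo$ at some arrival, and compare the pools left by the two choices. They have the same size. For every $i$, the $i$th oldest member has a weakly later deadline in the pool left by $\fifo$. Couple the compatibilities of future arrivals with the two pools according to this rank. If $\fifo$ is used from now on, the observation above shows that the deviation does not decrease $\E P_T$. So if $\alg_k$ follows $\alg$ for the first $k$ arrivals and $\fifo$ afterwards, then $\fl_{\alg_k}(m,T)$ is nondecreasing in $k$. It equals $\fl_\fifo(m,T)$ for $k=0$ and tends to $\fl_\alg(m,T)$.
\end{proof}

\section{Analysis of the Patient Algorithm}

\subsection{Exact Loss of the Patient Algorithm}

The counterpart of \eqref{eq:G} is
\begin{equation}\label{eq:P}
q=\varphi\bigl(d\,\Lambda(\ell,q)\bigr),\qquad\text{where } q=\frac{1+\ell}2 .
\end{equation}
The left side increases strictly from $\frac12$ to $1$. The right side is continuous and nonincreasing, and it starts at $\p(X<\infty)$. If $\p(X<\infty)>\frac12$, there is a unique solution $\ell_P\in(0,1]$. Otherwise, we set $\ell_P=0$.

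\begin{theorem}\label{thm:pat}
For every sojourn distribution and every $d>0$, we have $\fl_\pat(m,T)\to\ell_P$ as $m,T\to\infty$. If $\ell_P>0$, then for all $m>d$ and $T>0$,
\[
|\fl_\pat(m,T)-\ell_P|\le2\sqrt{\frac dm}+\frac{\ln(1/\ell_P)}{dT}.
\]
\end{theorem}

\begin{proof}
First assume that $\ell=\ell_P>0$. Let $\lambda=d\Lambda(\ell,q)\le d$ and $x=\ln(q/\ell)/d$, so that $\lambda x=q-\ell=1-q\le\frac12$. Take the reference market with parameters $b=m$ and $\lambda$. By \eqref{eq:P} and \eqref{eq:mean}, agents expire at rate $mq$, and $\E|Y|=xm$.

We use the notation $Y',y,r,\Delta^-$ from the proof of Theorem~\ref{thm:gdy}. As there, outcomes with two or more events contribute $O(h^2)$. An arrival with deadline after $h$ has the same effect in both markets, and we write $A$ for the contribution of this outcome.

The number of members of $Y$ and new arrivals with deadline in $(0,h]$ is Poisson and independent of $Y'$. Its mean is $mqh+O(h^2)$, because in the reference market each of these agents expires with probability $1-O(h)$. Under $\pat$, such an agent perishes with probability $r$ and otherwise deletes a uniform member of $Y'$. Therefore
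\begin{align*}
\E[P_h+f(Z_h)]&=\E f(Y')+A+mqh\,\E\bigl[r+(1-r)\Delta^-\bigr]+O(h^2),\\
\E f(Y)=\E f(Y_h)&=\E f(Y')+A+h\,\E\bigl[\lambda y\Delta^-\bigr]+O(h^2).
\end{align*}
Since $q\E R=qe^{-dx}=\ell$, subtraction proves \eqref{eq:step} with $\rho=\E\bigl|q(1-R)-\lambda|Y|/m\bigr|$. The expression inside the absolute value has mean $q-\ell-\lambda x=0$. So $\rho\le\sqrt{p/e}+\sqrt{p/2}$ by \eqref{eq:R} and \eqref{eq:Y}, and Lemma~\ref{lem:compare} gives the bound.

Now assume that $\p(X<\infty)\le\frac12$. Let $S_t$ be the number of arrivals up to time $t$ with finite sojourn time minus the number with infinite sojourn time. Every matched pair contains an agent with finite sojourn time, and only such agents perish. So the pool contains at least $P_t-S_t$ agents with infinite sojourn time.

Let $K=m\sqrt T$. The expected number of agents who perish by time $T$ while at least $K$ others are present is at most $mT(1-p)^K\le mTe^{-d\sqrt T}$. By the previous paragraph, at most $K+1+\max_{t\le T}S_t$ agents perish while fewer than $K$ others are present. The process $S$ has nonpositive drift, so Doob's inequality gives $\E\max_{t\le T}S_t\le2\sqrt{mT}$. Dividing by $mT$ shows that the loss tends to~$0$.
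\end{proof}

\subsection{Comparison with the Greedy Algorithm}

\begin{theorem}\label{thm:compare}
For every sojourn distribution and every $d>0$, we have $\fl_\pat\le\fl_\gdy$, with equality if and only if $X$ is almost surely constant. For $X=1$, the common loss is the unique $\ell\in(0,1)$ with
\begin{equation}\label{eq:unit}
\ln\frac{1+\ell}{2\ell}\cdot\ln\frac{2}{1+\ell}=\frac{d(1-\ell)}2 .
\end{equation}
\end{theorem}

\begin{proof}
If $X=0$ or $X=\infty$ almost surely, both losses are $1$ or both are $0$. Otherwise, $\ell=\ell_G$ lies in $(0,1)$. If $\p(X<\infty)\le\frac12$, then $X$ is not constant and $\ell_P=0<\ell$. So assume that $\p(X<\infty)>\frac12$.

Put $q=(1+\ell)/2$, $a=\ln(1/q)$, and $b=\ln(q/\ell)$. Since $q^2>\ell$, we have $0<a<b$. Let $\lambda=d\Lambda(q,1)=d(1-q)/a$. Then $d\Lambda(\ell,q)=\lambda a/b$, and \eqref{eq:G} reads $\varphi(\lambda)=e^{-b}$. By Jensen's inequality,
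\[
\varphi\bigl(d\Lambda(\ell,q)\bigr)=\E\bigl[(e^{-\lambda X})^{a/b}\bigr]\le\varphi(\lambda)^{a/b}=e^{-a}=q ,
\]
with equality if and only if $X$ is constant. The left side of \eqref{eq:P} minus its right side is strictly increasing in $\ell$. So $\ell_P\le\ell_G$, with the same condition for equality. For $X=1$, equation \eqref{eq:G} becomes $ab=d(1-q)$, which is \eqref{eq:unit}.
\end{proof}

\section{Analysis of Optimal Algorithms}\label{sec:opt}

We now allow arbitrary timing of the matches.

\begin{theorem}\label{thm:opt}
Let $X=1$ and $d\to\infty$. The infimum of $\fl_\alg$ is $(e^{\pi^2/24}+o(1))e^{-2d}$ over online algorithms and $(1+o(1))e^{-2d}$ over omniscient algorithms. Both upper bounds hold for every $X\ge1$.
\end{theorem}

The last assertion follows from the case $X=1$, because an algorithm can ignore agents who have waited for one time unit. So we assume $X=1$ throughout this section, and we write $\kappa=\pi^2/24\approx0.411$.

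\subsection{Outline of the Proof and Short Matchings}

An agent who arrives at time $t$ meets no compatible agent with probability about $e^{-d-pz_t}$. An online algorithm should therefore keep the pool large. However, if $u$ and $v$ are matched, the younger of them leaves at least $|t_u-t_v|$ before her deadline. The least possible total of these gaps is about $\kappa/d$ per agent. Hence the average of $pz_t$ is at most about $d-\kappa$. Our algorithm plans a matching with nearly minimal gaps and executes it as late as possible. It saves the few remaining agents by augmenting paths.

Let $N=m/d=1/p$. The \emph{length} of a time interval is $d$ times its duration, and the length of a pair $uv$ is $d|t_u-t_v|$. Thus agents arrive at rate $N$ per unit of length. Let $G$ be the graph of all compatible pairs, with the arrival process extended to negative times. \emph{With high probability} means with probability tending to $1$ as $N\to\infty$.

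For a matching $M$, let $\cross_M(t)$ be the number of pairs $uv\in M$ with $t_u\le t<t_v$. The \emph{$\theta$-cost} of $M$ is its total length plus $\theta/2$ for each uncovered vertex. The following three lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:short}
Let $0<\eta<1$.
\begin{enumerate}
\item[(a)] There is $\theta$ such that, for all large $N$ and $H$, the expected minimum $\theta$-cost of a matching of the agents arriving in an interval of length $H$ is at least $(\kappa-\eta)NH$.
\item[(b)] For every $u>0$, there are $\theta$ and a matching $M_0$ of $G$ with pairs shorter than $\theta$ that has the following property. For each interval $I$ of fixed length $H$, with high probability $M_0$ leaves at most $uNH$ agents of $I$ uncovered and $\cross_{M_0}(t)\le(\kappa+\eta)N$ for all $t\in I$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:expand}
Let $c$ be a sufficiently large constant, and let $I\subseteq I'$ be intervals of lengths $c$ and at most $c^2$. With high probability, both of the following hold.
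\begin{enumerate}
\item[(a)] Every set of at least $c^{-1/2}N/2$ agents of $I'$ has at least $c^{1/4}N$ neighbors in $I$.
\item[(b)] Any two disjoint sets of at least $c^{1/4}N/10$ agents of $I$ are joined by an edge.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:plan}
For $0<\eta<1/100$, there are constants $c_0$ and $C$ with the following property. Let $W$ be an interval of length $D=2^Jc_0$, where $J\ge0$ is a fixed integer. For $t\in W$, put
\[
\capa(t)=\begin{cases}2N&\text{if $t$ is within length $C$ of an end of $W$,}\\ (\kappa+5\eta)N&\text{otherwise.}\end{cases}
\]
With high probability, for every set $S$ of at most $\eta N$ agents, the agents of $W$ outside $S$ have a matching $M$ that leaves at most $2D^{-1/2}N$ of them uncovered and satisfies $\cross_M\le\capa$ on $W$.
\end{lemma}

\subsection{Inevitable Loss of Online Algorithms}

\begin{proof}[Proof of the online lower bound in Theorem~\ref{thm:opt}]
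Fix $\eta$, and take $\theta$ from Lemma~\ref{lem:short}(a). Let $m,T\to\infty$ along a sequence on which the loss of an online algorithm converges to some $\ell$. Since $e^\kappa<2$, we may assume that $\ell\le2e^{-2d}$.

Let $\Gamma$ be the sum of $|t_u-t_v|$ over the pairs matched by time $T$. All other agents have perished or are in $Z_T$, so their expected number is at most $(\ell+o(1))mT$. Lemma~\ref{lem:short}(a) with $H=dT$ gives
\[
d\,\E\Gamma\ge(\kappa-\eta-\theta e^{-2d}-o(1))\,mT .
\]
Every agent stays for at most one time unit, and the younger agent of a pair $uv$ stays for at most $1-|t_u-t_v|$. Hence $\int_0^T\E z_t\,dt\le mT-\E\Gamma$. So the average of $p\,\E z_t$ over $[0,T-1]$ is at most $d-\kappa+\eta+\theta e^{-2d}+o(1)$.

An agent added at time $t\le T-1$ perishes by time $T$ if she is compatible with nobody in the pool and with nobody who arrives in $(t,t+1]$. The algorithm is online, so the pool that she finds is independent of her compatibilities and of later arrivals. For almost every $t$, this event thus has probability $e^{-d}\E(1-p)^{z_t}$. By \eqref{eq:mecke} and Jensen's inequality,
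\[
\ell\ge\exp(-2d+\kappa-\eta-\theta e^{-2d}).
\]
The constant $\theta$ does not depend on $d$. Let $d\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{An Asymptotically Optimal Online Algorithm}

Fix $0<\eta<1/100$, and let $d$ be large in terms of $\eta$. Choose $D=2^Jc_0$ as in Lemma~\ref{lem:plan} such that $\delta=D/d$ lies in $(\frac1{200},\frac1{100}]$, and put $\sigma=D^{-1/2}$. Divide time into \emph{windows} $W_k=[k\delta,(k+1)\delta)$, and define $\capa$ on each window as in Lemma~\ref{lem:plan}. Divide time also into \emph{epochs} of duration $\tau$, where $\tau\ge e^{3d}$ is a multiple of $\delta$. Agents who arrive in different epochs are treated as separate markets, so we describe only the first epoch.

The algorithm maintains a tentative matching $M$ in the pool. A pair of $M$ is matched, and leaves, when its older member is critical. An agent in the pool is \emph{covered} if she belongs to a pair of $M$ and \emph{free} otherwise. Some free agents are declared \emph{urgent}, and they remain so until they are covered or perish.

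\begin{enumerate}
\item \emph{Arrival.} A new agent is free. She becomes urgent if the pool contains at least $m/2$ covered agents and fewer than $d/4$ of them are compatible with her.
\item \emph{Planning.} At time $(k+2)\delta$, add to $M$ a largest matching $M'$ of the free agents of $W_k$ with $\cross_{M'}\le\capa$. The agents of $W_k$ who remain free become urgent.
\item \emph{Rescue.} After each arrival and each planning step, do the following as long as possible. Find in the pool an $M$-augmenting path with one or three edges that starts at an urgent agent, and augment $M$ along it.
\end{enumerate}

Ties between matchings or paths are broken by a fixed order, say lexicographically by arrival times. A covered agent stays covered until she is matched. So an agent $v$ who perishes is never covered, and no rule ever selects a matching or path that contains her. She is not counted in the first rule either. By induction over the events, this gives the following property.
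\begin{equation}\label{eq:invisible}
\text{If $v$ perishes, then all other agents are treated as in the run without $v$.}
\end{equation}

\begin{proof}[Proof of the online upper bound in Theorem~\ref{thm:opt}]
We first describe a typical run, and then add an agent to it.

\emph{A good event.} For fixed $d$ and $m\to\infty$, the following hold in the epoch with high probability.
\begin{enumerate}
\item[(G1)] The conclusion of Lemma~\ref{lem:plan} holds for every window.
\item[(G2)] For every window, Lemma~\ref{lem:expand}(a) holds with $I=W_k$ and $I'=[(k+2)\delta-2,(k+2)\delta]$.
\item[(G3)] The number of arrivals in every interval is within $\eta N$ of its mean.
\item[(G4)] At most $\sigma N$ agents of each window become urgent on arrival.
\end{enumerate}
For (G2), note that $I'$ has length $2d\le D^2$. Property (G3) is the law of large numbers for the Poisson process. For (G4), given the past, an arriving agent becomes urgent with probability at most $e^{-d/16}$, by Chernoff's bound. A window contains about $DN$ agents, and $De^{-d/16}<\sigma/2$. From now on, we assume (G1)--(G4).

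\emph{Rescues are rare.} We show by induction on $k$ that at most $3\sigma N$ agents of $W_k$ ever become urgent. Each rescue covers an urgent agent. The urgent agents covered during a period of duration $2$ come from at most $3/\delta+2\le602$ windows. Until $W_k$ is planned, every window has produced at most $3\sigma N$ urgent agents, by the induction hypothesis and (G4). So a period of duration $2$ before this time contains at most $1806\sigma N\le\eta N/4$ rescues, which involve at most $\eta N$ agents. In particular, all but $\eta N$ agents of $W_k$ are free when it is planned. By (G1), planning leaves at most $2\sigma N$ of them free. With (G4), this completes the induction.

Consequently, the rescues in any period of duration $2$ involve at most $\eta N$ agents, and the pool never contains more than $\eta N$ urgent agents.

\emph{The pool is large.} Let $1\le s<\tau$. An agent who arrived in $(s-1,s]$ and is not in $Z_s$ has left with a partner who arrived by time $s-1$. Either a rescue in $(s-1,s]$ formed this pair, or it was planned and crosses $s-1$. With (G3), we get
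\[
z_s\ge m-\capa(s-1)-2\eta N .
\]
Free agents are urgent or belong to the two latest windows. So at least $m/2$ agents in $Z_s$ are covered.

Call $w\in Z_s$ \emph{usable} if she is free or her partner in $M$ has a free neighbor in $Z_s$. The last completed window has not been planned yet, so all but $\eta N$ of its agents are free. By (G2), every set of at least $\sigma N/2$ agents of $Z_s$ has a free neighbor. Applying this to the partners of the agents who are not usable, we see that there are at most $\sigma N/2\le\eta N$ such agents.

\emph{Adding an agent.} Add an agent $v$ at a time $t\in[1,\tau-1]$, and condition on a run without $v$ that satisfies (G1)--(G4). The compatibilities of $v$ are independent of this run. For $s\in[t,t+2\delta]$, let $U_s$ consist of the agents who are usable at time $s$, together with those who arrive in $(s,t+1)$ and are not involved in a rescue on arrival. By the bounds above,
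\begin{equation}\label{eq:U}
|U_s|\ge(2-(s-t))\,m-\capa(s-1)-5\eta N .
\end{equation}
Suppose that $v$ is urgent from time $s$ on and perishes. Then she has no neighbor in $U_s$. Otherwise, by \eqref{eq:invisible}, an augmenting path with one or three edges would start at $v$ after the rescue rule has terminated.

If $v$ becomes urgent on arrival, we take $s=t$. By \eqref{eq:U}, the probability that this happens and $v$ perishes is at most
\[
(1-p)^{|U_t|}\le\exp\bigl(-2d+p\capa(t-1)+5\eta\bigr).
\]
Otherwise, $v$ has at least $d/4$ neighbors in $Z_t$. If she perishes, she becomes urgent at the time $s\le t+2\delta$ at which her window is planned. Then she has no neighbor in $U_s$ and at least $d/4$ neighbors in $Z_t\setminus U_s$. By \eqref{eq:U}, we have $|U_s|\ge(2-2\delta)m-3N$. All members of $Z_t\cup U_s$ arrive in $(t-1,t+1)$, so (G3) gives $|Z_t\setminus U_s|\le2\delta m+4N\le3\delta m$. A binomial variable with mean at most $\mu$ is at least $k\ge\mu$ with probability at most $(e\mu/k)^k$. So this case has probability at most
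\[
e^{-2d+2\delta d+3}(12e\delta)^{d/4}\le e^{3-2d}\,2^{-d/4},
\]
where we used $12e\delta e^{8\delta}\le\frac12$.

It remains to average over $t$. We have $p\capa=\kappa+5\eta$, except on at most a fraction $2C/D$ of each window, where $p\capa=2$. Times outside $[1,\tau-1]$ contribute at most $2/\tau$. All epochs have the same distribution, so \eqref{eq:mecke} gives
\[
\fl_\alg\le e^{-2d}\Bigl(e^{\kappa+10\eta}+\frac{2C}{D}e^3+e^32^{-d/4}+2e^{-d}\Bigr).
\]
Let $d\to\infty$, so that $D\to\infty$, and then let $\eta\to0$.
\end{proof}

\subsection{Omniscient Algorithms}

\begin{proof}[Proof of the omniscient part of Theorem~\ref{thm:opt}]
An omniscient algorithm can realize exactly the matchings in the graph of compatible pairs with $|t_u-t_v|\le1$. Up to an error $O(1/T)$, its optimal loss is the expected fraction of vertices missed by a maximum matching. As $m,T\to\infty$, this graph converges locally to the Galton--Watson tree with Poisson offspring of mean $c=2d$. So does the Erd\H os--R\'enyi graph $G(n,c/n)$. By Lemma~\ref{lem:local} with all lengths zero, the missed fractions in the two graphs have the same limit \citep[see also][]{BLS13}.

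By the theorem of \citet{KS81}, this limit is $(\gamma_1+\gamma_2+\gamma_1\gamma_2)/c-1$. Here $\gamma_1$ is the smallest root of $\gamma=c\exp(-ce^{-\gamma})$, and $\gamma_2=ce^{-\gamma_1}$. As $c\to\infty$, we have $\gamma_1=(1+o(1))ce^{-c}$. The limit is therefore $\gamma_1/c+O(\gamma_1^2)=(1+o(1))e^{-2d}$.
\end{proof}

\section{Discussion and Conclusion}

Table~\ref{tab} compares our results for $X=1$ with the earlier bounds. The exact values agree with the simulations of \citet{BBKZ} for $m=1000$ and $T=100$. For $d=1,3,5$, equation \eqref{eq:unit} gives $0.287$, $0.0575$, and $0.0135$, and they report $0.286$, $0.0578$, and $0.0134$ for $\gdy$. The values of $\ell_F$ are $0.278$, $0.0437$, and $0.00652$, and they report $0.278$, $0.0440$, and $0.00652$.

\begin{table}[ht]
\centering
\caption{Loss for unit sojourn times. The last column is asymptotic as $d\to\infty$. For the first three rows, the exact value is known for every $d$.}\label{tab}
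\begin{tabular}{@{}llll@{}}
\toprule
&\multicolumn{2}{c}{\citet{BBKZ}}&this paper\\
\cmidrule{2-3}
algorithm&lower bound&upper bound&\\
\midrule
$\gdy$&$\frac12e^{-d}$&$e^{-d/(2\ln2)}$&$\frac12e^{-d/(2\ln2)}$\\[2pt]
$\pat$&$e^{-2d}$&$e^{-d/5}$&$\frac12e^{-d/(2\ln2)}$\\[2pt]
best instantaneous&$\frac12e^{-d}$&$e^{-d/(2\ln2)}$&$e^{-d}$\\[2pt]
best online&$e^{-2d}$&$e^{-d/(2\ln2)}$&$e^{\pi^2/24}e^{-2d}$\\[2pt]
best omniscient&$e^{-2d}$&$e^{-d/(2\ln2)}$&$e^{-2d}$\\
\bottomrule
\end{tabular}
\end{table}

The table separates the effects of timing and information. With constant sojourn times and random partners, waiting does not reduce the loss at all. With well-chosen partners, it doubles the exponent. Knowing the future then saves only a further factor $e^{\pi^2/24}\approx1.51$. For any nonconstant sojourn time, waiting helps even with random partners, by Theorem~\ref{thm:compare}.

Two questions remain open. First, Theorem~\ref{thm:opt} gives the best guarantee over all $X\ge\eps$ for large $d$, but it does not give the online optimum for a fixed $d$ or for a given nonconstant $X$. Second, the error terms in Theorems~\ref{thm:gdy} and~\ref{thm:pat} are additive. Relative error bounds would describe an exponentially small loss in much smaller markets.

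\appendix

\section{Technical Lemmas in Section~\ref{sec:opt}}\label{app}

We use the following result of \citet{Was12} and \citet[Section~4.1]{PW18}, stated with all lengths halved. Give the edges of the complete graph $K_n$ independent lengths that are uniform on $[0,n/2]$. As $n\to\infty$, the expected minimum $\theta$-cost divided by $n$ tends to
\begin{equation}\label{eq:beta}
\beta(\theta)=\frac12\int_0^1\min\Bigl(\theta,\frac{-\ln s}{1+s}\Bigr)ds .
\end{equation}
Note that $\beta(\theta)$ increases to $\kappa=\pi^2/24$ as $\theta\to\infty$.

Edges of length at least $\theta$ are not needed to minimize the $\theta$-cost, and we discard them. A \emph{local rule} decides whether an edge is in the matching by looking at a neighborhood of bounded radius, with its edge lengths and independent random labels. The next lemma is in the spirit of \citet{NO08}, and we include a proof.

\begin{lemma}\label{lem:local}
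For all $\theta,\eta,\Delta>0$, there is a local rule with the following property. On every graph with $n$ vertices, of which $n'$ have degree above $\Delta$, it produces a matching whose expected $\theta$-cost exceeds the minimum by at most $\eta n+\theta n'$.
\end{lemma}

\begin{proof}
Delete the edges at vertices of degree above $\Delta$. This raises the minimum by at most $\theta n'$. Let $M^*$ be optimal in the remaining graph, and let $k$ be a large integer. A path or cycle $Q$ with at most $k$ edges \emph{improves} a matching $M$ if $M\triangle Q$ is a matching of smaller cost.

Start with $M=\emptyset$ and proceed in rounds. In each round, activate every path and cycle with at most $k$ edges independently with probability $\frac12$. Apply each activated $Q$ that improves $M$ and shares no vertex with another activated path or cycle. Every improving $Q$ is applied with probability at least some $a=a(\Delta,k)>0$, and the gains add up.

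By deleting $O(n/k)$ edges from $M^*$, we can split $M\triangle M^*$ into components with at most $k$ edges. If the cost of $M$ exceeds that of $M^*$ by $\xi$, the improving components therefore have total gain at least $\xi-O(\theta n/k)$. So a round reduces $\xi$ by at least $a(\xi-O(\theta n/k))$ in expectation. Initially $\xi\le\theta n/2$. After a number of rounds that does not depend on $n$, we have $\E\xi=O(\theta n/k)\le\eta n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Choose $\theta$ so large that $\beta(\theta)\ge\kappa-\eta/4$ and, for (b), $2(\kappa+\eta)/\theta<u$. Consider the random tree in which the lengths of the edges from each vertex to its children form a Poisson process of rate $2$ on $(0,\theta)$.

In $K_n$, the neighborhood of any fixed radius of a given vertex, with its edge lengths, converges in total variation to that of the root of this tree. The same is true for $G$. Indeed, the neighbors of an agent arrive at rate $1$ per unit of length on either side of her, and an exploration of bounded depth meets an agent twice with probability $o(1)$. For the same reason, the neighborhoods of two agents with given arrival times are asymptotically independent.

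Degrees are asymptotically Poisson with mean $2\theta$. So Lemma~\ref{lem:local} gives a local rule whose expected excess cost per vertex is at most $\eta/4$ in both models. Charge each vertex half the length of her matching edge, or $\theta/2$ if she is uncovered. The expected charge under the rule tends to the same limit $\gamma$ in both models. By \eqref{eq:beta}, we have $\beta(\theta)\le\gamma\le\kappa+\eta/4$.

For (a), apply the rule to the agents in the interval. Only agents within bounded distance of its ends are affected by the boundary. So the rule has expected cost $(\gamma+o(1))NH$ as $N,H\to\infty$, and the expected minimum is at least $(\gamma-\eta/4-o(1))NH$.

For (b), let $M_0$ be the output of the rule on $G$. An agent is uncovered with limiting probability at most $2\gamma/\theta<u$. By stationarity, $\E\cross_{M_0}(t)$ is the expected total length of the pairs per unit of length, which is at most $(\gamma+o(1))N$. Both $\cross_{M_0}(t)$ and the number of uncovered agents in $I$ are sums of bounded local functions over the agents in a bounded interval. By asymptotic independence, their variances are $o(N^2)$. This proves the claims for each fixed $t$. Between two times, $\cross_{M_0}$ changes by at most the number of arrivals, so a fine finite grid gives the claim for all $t\in I$.
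\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
With high probability, $I$ contains at least $0.9cN$ agents and $I'$ contains at most $2c^2N$. Condition on such arrival times.

If (a) fails, there are a set $S$ of $\lceil c^{-1/2}N/2\rceil$ agents of $I'$ and a set $B$ of $\lceil c^{1/4}N\rceil$ agents of $I$ such that no edge joins $S$ to the at least $cN/2$ agents of $I$ outside $S\cup B$. For given sets, this has probability at most $\exp(-c^{1/2}N/4)$. If (b) fails, two disjoint sets of size $\lceil c^{1/4}N/10\rceil$ have no edge between them. For given sets, this has probability at most $\exp(-c^{1/2}N/100)$.

In both cases, the bound $\binom nk\le(en/k)^k$ shows that there are $\exp(O(c^{1/4}\ln c)N)$ choices for the two sets. A union bound completes the proof for large $c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
Let $c_0$ be large in terms of $\eta$, and let $c_j=2^jc_0$. For $0\le j\le J$, divide $W$ into \emph{cells} of level $j$, each of length $c_j$. Take $\theta$ and $M_0$ from Lemma~\ref{lem:short}(b) with $u=\eta/c_0$, and put $C=\theta+c_0$. With high probability, the conclusions of Lemmas~\ref{lem:short}(b) and~\ref{lem:expand} hold for all cells. The rest of the argument is deterministic.

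Given $S$, delete from $M_0$ the pairs with a member in $S$ or outside $W$, and call the result $M$. From now on, ``uncovered'' refers only to agents of $W$ outside $S$. Since $\cross_{M_0}\le(\kappa+\eta)N\le N/2$, a cell of level $0$ contains at most $2\eta N+N$ uncovered agents. If its distance from the ends of $W$ exceeds $\theta$, it contains at most $2\eta N$.

We process the levels $j=0,\dots,J$ in order. In each cell $I$ of level $j$, we augment $M$ along paths inside $I$ with at most five edges, until at most $2c_j^{-1/2}N$ agents of $I$ are uncovered.

To see that this is possible, write $c=c_j$ and suppose that more agents are uncovered. We may assume that no two of them are adjacent. Choose disjoint sets $S_1,S_2$ of at least $c^{-1/2}N/2$ uncovered agents each. Only pairs of $M_0$ can cross the ends of $I$, so at most $2N$ agents of $I$ are in $S$ or have a partner outside $I$. By Lemma~\ref{lem:expand}(a), the neighborhood of each $S_i$ meets at least $(c^{1/4}-2)N/2$ pairs of $M$ inside $I$.

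We can therefore choose disjoint families $E_1,E_2$ of at least $c^{1/4}N/10$ such pairs each. Write every pair in $E_i$ as $ww'$, where $w$ has a neighbor in $S_i$. By Lemma~\ref{lem:expand}(b), some $w_1'$ from $E_1$ is adjacent to some $w_2'$ from $E_2$. This gives an augmenting path $v_1w_1w_1'w_2'w_2v_2$ with $v_i\in S_i$.

An augmentation in a cell covers two of its agents. It raises $\cross_M$ by at most $3$ inside the cell and does not change it outside. So level $0$ raises $\cross_M(t)$ by at most $3\eta N$ if $t$ is farther than $C$ from the ends of $W$, and by at most $(3\eta+\frac32)N$ otherwise. A cell of level $j+1$ starts with at most $4c_j^{-1/2}N$ uncovered agents. The higher levels together thus add at most $\sum_j6c_j^{-1/2}N\le\eta N$.

In the end, $\cross_M(t)$ is at most $(\kappa+5\eta)N$ in the first case and at most $(\kappa+5\eta+\frac32)N\le2N$ in the second. The only cell of level $J$ is $W$, so at most $2D^{-1/2}N$ agents remain uncovered.
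\end{proof}

\end{document}
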